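\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
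\DeclareMathOperator{\tci}{tci}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\divisor}{div}

\title[Growth of total Cartier indices]{The growth of total Cartier indices for rational singularities in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Hu and Qin proved that, for a bounded family in characteristic zero, a single integer is divisible by the total Cartier indices of all fibers with rational singularities. We show that, for the varieties of dimension $n\geq 2$ and degree at most $d$, the least such integer is $\exp\exp(d^{1+o(1)})$, in every characteristic. More precisely, every prime power dividing a Cartier index is at most $2^{130n^2d}$, while every positive integer up to $\exp(cd/\log^2 d)$ is a Cartier index on such a surface. The upper bound comes from a local estimate in terms of degree and multiplicity, which for surfaces is optimal up to the constant in the exponent.
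\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic, and varieties are integral. In positive characteristic, \emph{rational singularities} means pseudo-rational singularities (see \S\ref{sec:rational}).

The \emph{total Cartier index} $\tci(X)$ of a normal variety $X$ is the least common multiple of the Cartier indices of its $\bbQ$-Cartier Weil divisors. In characteristic zero, it is finite for varieties of klt type by Greb--Kebekus--Peternell \cite[Theorem~1.10]{GKP16}. Han and Jiang \cite[Theorem~1.2]{HJ26} bounded it in bounded families of such varieties, and asked about rational singularities. Liu, Hu and Qin \cite[Theorem~1.3]{LHQ26} answered their question: for a projective family over a base of finite type in characteristic zero, there is an integer $I$ divisible by $\tci(X_b)$ for every fiber $X_b$ with rational singularities. Their integer comes from semialgebraic triviality and is not explicit. We study its optimal value.

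\begin{defn}[Universal index]
Let $I_n(d)$ be the least common multiple of the numbers $\tci(X)$, where $X\subset\bbP^N_k$ runs over the projective varieties of dimension $n$ and degree at most $d$ with rational singularities, and $N$ is arbitrary.
\end{defn}

The theorem of Liu, Hu and Qin is equivalent to the finiteness of all $I_n(d)$ in characteristic zero. This leads to the following question.

\begin{ques}
How fast does $I_n(d)$ grow with $d$?
\end{ques}

Many singular points can contribute to one number $\tci(X)$, and $I_n(d)$ is governed by the size of its prime power factors. Put $\Lambda(y)\coloneqq\lcm(1,2,\dots,\lfloor y\rfloor)$, so that $\log\Lambda(y)\sim y$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\geq 2$.
\begin{enumerate}
\item If $X$ is a projective variety of dimension $n$ and degree $d$ with rational singularities, then $\tci(X)$ divides $\Lambda(2^{130n^2d})$.
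\item There is an absolute constant $c>0$ such that $\Lambda\bigl(\exp(cd/(n\log d)^2)\bigr)$ divides $I_n(d)$ for all $d$ sufficiently large in terms of $n$.
\end{enumerate}
In particular, $\log\log I_n(d)=d^{1+o(1)}$ as $d\to\infty$.
\end{thm}

Part (1) makes the theorem of \cite{LHQ26} explicit and extends it to any noetherian base.

\begin{cor}\label{cor:family}
Let $X\to B$ be a projective morphism of noetherian schemes, with a fixed relatively very ample line bundle. Let $n$ and $d$ bound the dimensions and degrees of the irreducible components of its geometric fibers. Then $\Lambda(2^{130n^2d})$ is divisible by the total Cartier index of every geometric fiber with rational singularities.
\end{cor}

The upper bound follows from a local statement, which is polynomial in the degree when the multiplicity is fixed.

\begin{thm}\label{thm:local}
Let $X$ be a projective variety of dimension $n\geq2$ and degree $d$ with rational singularities. Let $x\in X$ be a point of multiplicity $m$, and put $B_x\coloneqq(2d/m)^{61n^2m}$.
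\begin{enumerate}
\item If $x$ is closed, then the torsion classes in $\Cl(\widehat{\sO}_{X,x})$ which are Cartier at all nonclosed points of codimension two form a group of order at most $B_x$.
\item If $x$ has codimension two, then $\Cl(\sO_{X,x})$ has exponent at most $B_x$.
\end{enumerate}
\end{thm}

Conversely, for all $m\geq2$ and $d\geq128m$, some surface of degree at most $d$ with rational singularities has a point of multiplicity $m$ whose class group has order at least $(d/m)^{(m-1)/10}$ (Proposition~\ref{prop:large_group}). Thus the largest local class group on such surfaces has order $e^{\Theta(d)}$.

The method also gives a weaker bound which is independent of the dimension and needs rationality only in codimension two.

\begin{thm}\label{thm:CM}
Let $X$ be a normal Cohen--Macaulay projective variety of degree $d$ whose two-dimensional local rings have rational singularities. Then $\tci(X)$ divides $\Lambda\bigl((2d)^{38d^2}\bigr)$.
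\end{thm}

There are explicit bounds for some related torsion groups. Kweon \cite{Kwe21} bounded the N\'eron--Severi torsion of a smooth projective variety. Over $\mathbb C$, Gu \cite{Gu26} obtained the bound $\exp(O(g\log g))$ in terms of the sectional genus $g$, which can be quadratic in $d$. For strongly $F$-regular local rings, Martin \cite{Mar22} bounded the torsion of the class group by the reciprocal of the $F$-signature. We do not use these results.

\subsection*{Strategy of the proof}

As in \cite{LHQ26}, the problem is local, and codimension two is treated separately. In place of the topological link we use a general linear surface section $S$ through the point $x$. Let $\delta$ be the delta invariant of a general curve section through $x$.

Up to the determinant of the exceptional intersection matrix, a divisor class on $S$ is a numerically trivial line bundle $M$ on the minimal resolution. Such bundles can form a group of positive dimension, since $S$ need not have a rational singularity. However, those coming from torsion classes on $X$ that are Cartier in codimension two satisfy $h^1(M)\geq h^1(\sO)$. The key step, Proposition~\ref{prop:count}, shows that a finite group of such bundles has at most $2^{9\delta}$ elements. To prove it, we build a matrix over $k[[t]]$, indexed by the group, which has nonzero determinant and rank at most $2^{9\delta}$. This adapts Lov\'asz's exterior algebra proof of Bollob\'as's two families theorem \cite{Lov77}. For restriction maps between local Picard groups, we follow Grothendieck \cite{SGA2} and Koll\'ar \cite{Kol16}.

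Rationality enters through the Brian\c{c}on--Skoda theorem, as in the multiplicity bounds of Huneke--Watanabe \cite{HW15}. It gives $\delta\leq n^2m$. By Castelnuovo's method it also gives $g\leq 2nd^2/m$, which limits the number of exceptional curves and hence the determinant. Together these estimates make the logarithm of the local bound linear in $d$.

For the lower bound we use sandwiched singularities \cite{Spi90} attached to rooted trees, and a theorem of Bourgain on continued fractions \cite{Bou12}.

\begin{rem}
We do not close the gap of a factor $\log^2d$ between the two bounds for $\log\log I_n(d)$, and we do not know whether the dependence on $n$ in Theorem~\ref{thm:main}(1) is necessary. When $n\geq3$ and $X$ is singular in codimension two, Theorem~\ref{thm:local} bounds the prime power factors of a local index, but not the order of the whole torsion subgroup.
\end{rem}

\subsection*{Organization}

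Section~\ref{sec:prelim} fixes notation and collects standard facts. Section~\ref{sec:surface} bounds torsion classes by invariants of a surface section, and Section~\ref{sec:estimates} bounds these invariants by degree and multiplicity. Section~\ref{sec:local} proves Theorem~\ref{thm:local}. Section~\ref{sec:global} contains the passage to global indices, the examples, and the proofs of the remaining statements.

\section{Algebraic preliminaries and linear sections}\label{sec:prelim}

We write $\ell$ for length and $h^i$ for the length of $H^i$. The \emph{delta invariant} of a reduced curve singularity $\sO_C$ with normalization $\overline{\sO}_C$ is $\ell(\overline{\sO}_C/\sO_C)$.

\subsection{Rational singularities}\label{sec:rational}

A variety has \emph{rational singularities} if its local rings are pseudo-rational in the sense of Lipman--Teissier \cite{LT81}. It is then normal and Cohen--Macaulay. This is the usual notion in characteristic zero, and it is Lipman's notion \cite{Lip69} for local rings of dimension two. It includes $F$-rational varieties \cite{Smi97}, as well as normal Cohen--Macaulay varieties $X$ with a resolution $f\colon Y\to X$ such that $f_*\omega_Y=\omega_X$.

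\begin{thm}[Brian\c{c}on--Skoda theorem, {\cite[Theorem~2.1]{LT81}}]\label{thm:BS}
Let $R$ be a local ring of dimension $n$ on a variety with rational singularities, and let $\fq\subset R$ be generated by a system of parameters. Then $\overline{\fq^{j+n-1}}\subset\fq^j$ for all $j\geq1$, where the bar denotes integral closure.
\end{thm}

\subsection{Surface germs}\label{sec:germs}

A \emph{surface germ} is a complete normal two-dimensional local $k$-algebra $R$ with residue field $k$. Suppose that $R$ is singular. Let $\tS\to S=\Spec R$ be the minimal resolution, with exceptional curves $E_i$ and canonical divisor $K$. Thus $K\cdot E_i\geq0$. Let $S^\circ$ be the punctured spectrum, and put
\[
\det(R)\coloneqq\det(-E_i\cdot E_j),\qquad
\Pic^0(\tS)\coloneqq\{M\in\Pic(\tS)\mid M\cdot E_i=0\text{ for all }i\}.
\]
For regular $R$ we put $\det(R)=1$.

By the negativity lemma, an exceptional divisor $W$ with $W\cdot E_i\leq0$ for all $i$ is zero or has all coefficients positive. In particular there is an exact sequence
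\begin{equation}\label{eq:class}
0\longrightarrow\Pic^0(\tS)\longrightarrow\Cl(R)\longrightarrow\coker(E_i\cdot E_j),
\end{equation}
whose last group has order $\det(R)$.

\begin{lem}[Sections of numerically trivial bundles]\label{lem:sections}
Let $N\in\Pic^0(\tS)$. Every section of $N$ over $S^\circ$ extends to $\tS$. If $N$ is nontrivial, the extension vanishes on every $E_i$.
\end{lem}

\begin{proof}
Write the divisor of a nonzero section as $W+\Gamma$, with $W$ exceptional and $\Gamma\geq0$ without exceptional components. Then $W\cdot E_i=-\Gamma\cdot E_i\leq0$. So either all coefficients of $W$ are positive, or $W=\Gamma=0$ and $N$ is trivial.
\end{proof}

Over $\mathbb C$ the next lemma is due to Laufer \cite{Lau83}. We prove it in all characteristics by the method of \cite{CFHR99}.

\begin{lem}[Global generation]\label{lem:free}
A line bundle $N$ on $\tS$ with $N\cdot E_i\geq2K\cdot E_i$ for all $i$ is globally generated.
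\end{lem}

\begin{proof}
It suffices to show that $H^1(\fm_pN)=0$ for every closed point $p\in\tS$. For an effective exceptional divisor $W$, let $\sF_W$ be the image of $\fm_pN$ in $N|_W$. It has colength at most one. By the theorem on formal functions, it is enough to prove that $H^1(\sF_W)=0$ for all $W$.

Let $W$ be a minimal counterexample. Serre duality on $W$ gives a nonzero map $\phi\colon\sF_W\to\omega_W$. Suppose that $\phi$ is not injective at the generic point of some $E_i$. Then it kills the kernel of $\sF_W\to\sF_{W-E_i}$ generically, and hence everywhere, since $\omega_W$ has no nonzero sections with finite support. Duality then gives $H^1(\sF_{W-E_i})\neq0$, contradicting minimality.

So $\phi$ is injective with cokernel of finite length. Comparing Euler characteristics gives $N\cdot W-1\leq(K+W)\cdot W$, whence $K\cdot W-W^2\leq1$. This is impossible, because $K\cdot W-W^2$ is positive and even.
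\end{proof}

\subsection{Linear sections through a point}\label{sec:linear}

Let $X\subset\bbP^N$ be a normal Cohen--Macaulay variety of dimension $n\geq2$ and degree $d$. Let $x$ be a closed point of multiplicity $m$, so $m\leq d$. Fix a linear form $T_0$ with $T_0(x)\neq0$. For linear forms $T_1,\dots,T_n$ vanishing at $x$, put
\[
t_i\coloneqq T_i/T_0,\qquad S_t\coloneqq X\cap V(T_3,\dots,T_n),\qquad C_t\coloneqq S_t\cap V(T_2).
\]
The tuples $t=(t_1,\dots,t_n)$ form an affine space. For general $t$, the map $(T_0:\dots:T_n)\colon X\to\bbP^n$ is finite and separable of degree $d$, and $\fq\coloneqq(t_1,\dots,t_n)$ is a reduction of $\fm_x$, of colength $m$. Since $X$ is Cohen--Macaulay, all curves cut out on $X$ by $n-1$ hyperplanes have the same arithmetic genus $g$, the \emph{sectional genus}.

\begin{lem}[Bertini through a point]\label{lem:bertini}
For general $t$, the scheme $S_t$ is a normal surface and $C_t$ is a reduced connected curve.
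\end{lem}

\begin{proof}
Both schemes are Cohen--Macaulay and connected, so it suffices to show that they have finitely many singular points. Consider $e\in\{n-2,n-1\}$ linear forms vanishing at $x$. If they are general, their common zero locus meets the singular locus of $X$ in a finite set.

Let $y\neq x$ be a smooth point of $X$. Vanishing at $y$ imposes $e$ conditions on the forms. The forms vanishing at $x$ and $y$ span a subspace of dimension at least $n-1$ in the cotangent space at $y$. So linear dependence of the $e$ differentials imposes at least $n-e$ further conditions. As $y$ moves in dimension $n$, a general section is singular at only finitely many such $y$.
\end{proof}

\section{Surface input for local Cartier indices}\label{sec:surface}

In this section we bound a finite group of divisor classes in terms of a surface section and a curve section. No rationality is assumed.

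\subsection{The intersection matrix}

In this subsection and the next, $R$ is a singular surface germ, and $t\neq0$ is an element of its maximal ideal such that $R/(t)$ is reduced. Let $\delta$ be an integer at least as large as the delta invariant of $R/(t)$. On $\tS$ write $\divisor(t)=Z+\widetilde C$, where $Z$ is exceptional and $\widetilde C$ is the strict transform.

\begin{lem}[Determinant bound]\label{lem:det}
We have $K\cdot Z\leq2\delta$. If there are at most $\rho$ exceptional curves, then
\[
\det(R)\leq 9^{\delta}\Bigl(1+\frac{\rho}{12\delta}\Bigr)^{12\delta}.
\]
\end{lem}

\begin{proof}
Since $\sO(-\widetilde C)\cong\sO(Z)$ and $H^0(\sO(Z))=R$, there are exact sequences
\begin{gather*}
0\to R/(t)\to H^0(\sO_{\widetilde C})\to H^1(\sO(Z))\to H^1(\sO)\to0,\\
0\to H^0(\sO_Z(Z))\to H^1(\sO)\to H^1(\sO(Z))\to H^1(\sO_Z(Z))\to0.
\end{gather*}
Hence $\delta\geq-\chi(\sO_Z(Z))=(K\cdot Z-Z^2)/2$. It follows that $\sum_iK\cdot E_i\leq K\cdot Z\leq2\delta$.

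Put $b_i=-E_i^2$, so that $b_i\leq K\cdot E_i+2$. Taken over the curves with $K\cdot E_i>0$, the product of the $b_i$ is therefore at most $3^{2\delta}$, and their sum is at most $6\delta$.

The other curves are $(-2)$-curves. They form connected configurations of type ADE, and a configuration with $r$ curves has determinant at most $r+1$. If $e$ pairwise disjoint $(-2)$-curves $F_j$ meet $E_i$, then
\[
0>\Bigl(E_i+\tfrac12\sum F_j\Bigr)^2\geq-b_i+\frac e2.
\]
So a curve $E_i$ with $K\cdot E_i>0$ meets fewer than $2b_i$ configurations. Since the exceptional locus is connected, there are at most $12\delta$ configurations.

The determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. The inequality of arithmetic and geometric means completes the proof.
\end{proof}

\subsection{Counting numerically trivial classes}

The following proposition is the main new tool.

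\begin{prop}[Groups of bundles with large $h^1$]\label{prop:count}
Let $G\subset\Pic^0(\tS)$ be a finite subgroup such that $h^1(M)\geq h^1(\sO)$ for all $M\in G$. Then $|G|\leq2^{9\delta}$.
\end{prop}

\begin{proof}
\emph{Step 1: divisors of small degree.}
Let $F$ be a divisorial $R$-module in the class of $-4K$. Then $F/tF$ is torsion-free over $\sO_C\coloneqq R/(t)$, of rank one on each branch. Since $k$ is infinite, some $s\in F$ generates the free $\overline{\sO}_C$-module $\overline{\sO}_C\cdot(F/tF)$. Thus $\ell(F/(Rs+tF))\leq\delta$, and $F/Rs$ is a finite $k[[t]]$-module of rank at most $\delta$.

Let $D_0$ be the strict transform on $\tS$ of the divisor of $s$. This rank equals $D_0\cdot(Z+\widetilde C)$, so $D_0\cdot Z\leq\delta$. Put
\[
H\coloneqq2K,\qquad H'\coloneqq2K+D_0,\qquad a\coloneqq H\cdot Z,\qquad b\coloneqq H'\cdot Z.
\]
By Lemma~\ref{lem:det}, $a+b\leq9\delta$. Moreover $H+H'\sim-W$ for an exceptional divisor $W=\sum w_iE_i$, which is effective by the negativity lemma.

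Using Lemma~\ref{lem:free}, choose successively, for $M\in G$, effective divisors
\[
D_M\in|H+M|,\qquad D'_M\in|H'-M|
\]
which have no exceptional components and are disjoint from each other and from $\widetilde C$. Then $H^0(\sO_{D_M})$ and $H^0(\sO_{D'_M})$ are free $k[[t]]$-modules of ranks $a$ and $b$. Fix a basis of each.

\emph{Step 2: a colength which detects the diagonal.}
Let $M,M'\in G$, and put $N=M'\otimes M^{-1}$. Consider the restriction map
\[
r_{M,M'}\colon R\longrightarrow H^0(\sO_{D_M})\oplus H^0(\sO_{D'_{M'}}),
\]
and let $\fa$ be its kernel. We have $\sO(-D_M-D'_{M'})\cong N(W)$, and $H^0(N)=H^0(N(W))$ by Lemma~\ref{lem:sections}. Hence
\[
\ell(\coker r_{M,M'})=h^1(N(W))-h^1(\sO)=h^1(N)-h^1(\sO)-\chi(\sO_W(W)),
\]
where we used that $N$ is numerically trivial.

Let $J\coloneqq\{f\in R\mid\ord_{E_1}f>w_1\}$, an ideal of finite colength. The divisor of a nonzero $f\in\fa$ is the sum of $D_M+D'_{M'}+W$ and the divisor of a section of $N$. If $M\neq M'$, Lemma~\ref{lem:sections} therefore gives $\fa\subset J$. If $M=M'$, then $\fa$ is generated by one function of order $w_1$ along $E_1$, so $\ell((\fa+J)/J)=1$.

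The colength of $r_{M,M'}(J)$ is $\ell(\coker r_{M,M'})+\ell(R/(\fa+J))$. Put $v\coloneqq\ell(R/J)-\chi(\sO_W(W))-1$. Since $h^1(N)\geq h^1(\sO)$, this colength equals $v$ if $M=M'$, and exceeds $v$ if $M\neq M'$.

\emph{Step 3: the rank bound.}
Each $r_{M,M}(J)$ is a free $k[[t]]$-module of rank $a+b$. As $k$ is infinite and $G$ is finite, there are $f_1,\dots,f_{a+b}\in J$ whose images generate $r_{M,M}(J)$ for every $M\in G$. Define
\[
\Theta_{M,M'}\coloneqq\det\bigl(r_{M,M'}(f_1),\dots,r_{M,M'}(f_{a+b})\bigr)\in k[[t]].
\]
By Step 2, the diagonal entries of $\Theta$ have valuation $v$, and all other entries have larger valuation. So $\Theta$ has rank $|G|$ over $k((t))$.

On the other hand, Laplace expansion along the first $a$ rows writes $\Theta_{M,M'}$ as a sum of $\binom{a+b}{a}$ products of a function of $M$ and a function of $M'$. Hence $|G|\leq\binom{a+b}{a}\leq2^{9\delta}$.
\end{proof}

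\subsection{Restriction of torsion classes}

We now verify the hypothesis of Proposition~\ref{prop:count} for classes coming from higher dimension. For related results on the restriction of torsion bundles, see \cite[\S10]{Kol16}.

\begin{lem}[Restriction from a threefold]\label{lem:restriction}
Let $T$ be the spectrum of a complete normal local $k$-algebra of dimension three, and let $S=V(u)\subset T$ be the spectrum of a singular surface germ. Let $\sL$ be a torsion line bundle on the punctured spectrum $T^\circ$, and assume that $\sL|_{S^\circ}$ extends to $M\in\Pic^0(\tS)$. Then
\[
h^1(\tS,M)-h^1(\tS,\sO)=\ell\bigl(\coker(H^0(T^\circ,\sL)\to H^0(S^\circ,\sL))\bigr).
\]
\end{lem}

\begin{proof}
For a map $\phi$ with kernel and cokernel of finite length, put $\ind\phi=\ell(\ker\phi)-\ell(\coker\phi)$. This is additive under composition. Call a proper $S$-scheme $V$ a \emph{model} if $V\to S$ is an isomorphism over $S^\circ$. For a line bundle $F$ on a model, put
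\[
\chi^\circ(V,F)\coloneqq\ind\bigl(H^0(V,F)\to H^0(S^\circ,F)\bigr)+\sum_{i>0}(-1)^ih^i(V,F).
\]
Long exact cohomology sequences and Riemann--Roch on the exceptional curves give two rules.
\begin{enumerate}
\item[(a)] If $q\colon V'\to V$ is a morphism of models, then $\chi^\circ(V',q^*F)-\chi^\circ(V,F)=\chi(F\otimes\mathcal C)$, where $\mathcal C$ is the cone of $\sO_V\to Rq_*\sO_{V'}$. This cone is supported on the closed fiber, so $\chi(F^j\otimes\mathcal C)$ is a polynomial in $j$ by Snapper's theorem.
\item[(b)] If $V$ is a resolution of $S$ and $W$ is an exceptional divisor, then $\chi^\circ(V,F(W))-\chi^\circ(V,F)=F\cdot W+\frac12W\cdot(W-K_V)$.
\end{enumerate}

Let $\lambda(j)$ be the right-hand side of the statement with $\sL^j$ in place of $\sL$. Let $Y\to T$ be the blow-up of an ideal isomorphic to $H^0(T^\circ,\sL)$. It is an isomorphism over $T^\circ$, and $\sL$ extends to a line bundle $N$ on $Y$. The Cartier divisor $Y_0=V(u)\subset Y$ is a model. We claim that
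\begin{equation}\label{eq:chi}
\chi^\circ(Y_0,N^j)=-\lambda(j).
\end{equation}
Put $F_j=H^0(Y,N^j)$ and $L_j=H^0(T^\circ,\sL^j)$. For $i>0$ the module $H^i(Y,N^j)$ has finite length, so multiplication by $u$ on it has index zero. The cohomology sequence of $0\to N^j\xrightarrow{u}N^j\to N^j|_{Y_0}\to0$ therefore gives
\[
\chi^\circ(Y_0,N^j)=\ind\bigl(F_j/uF_j\to H^0(S^\circ,\sL^j)\bigr).
\]
The map $F_j/uF_j\to L_j/uL_j$ has index zero, because $L_j/F_j$ has finite length. The map $L_j/uL_j\to H^0(S^\circ,\sL^j)$ is injective with cokernel of length $\lambda(j)$. This proves \eqref{eq:chi}.

By Lemma~\ref{lem:sections}, $\chi^\circ(\tS,M^j)=-h^1(M^j)$. Choose a resolution of $S$ mapping to both $Y_0$ and $\tS$. On it, the pullbacks of $N$ and $M$ differ by an exceptional divisor. By (a) and (b),
\[
h^1(M^j)-\lambda(j)=\chi^\circ(Y_0,N^j)-\chi^\circ(\tS,M^j)
\]
is a polynomial in $j$. It is also periodic, since $\sL$ is torsion, and hence so is $M$ by \eqref{eq:class}. So it is constant. As $S$ is normal, $\lambda(0)=0$. Comparing $j=0$ and $j=1$ proves the lemma.
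\end{proof}

\begin{prop}[Torsion bounded by a surface section]\label{prop:torsion}
Let $R$ be a complete normal Cohen--Macaulay local $k$-algebra of dimension $n\geq3$ with residue field $k$. Let $t_2,\dots,t_n$ be part of a system of parameters. Assume that $R_2\coloneqq R/(t_3,\dots,t_n)$ is normal and that $R_2/(t_2)$ is reduced, with delta invariant $\delta$. Let $A\subset\Cl(R)$ be a finite subgroup whose members are Cartier at all nonclosed points of $V(t_4,\dots,t_n)$. Then
\[
|A|\leq2^{9\delta}\det(R_2).
\]
\end{prop}

\begin{proof}
We may assume that $A\neq0$, so that $R$ and $R_2$ are singular. For $j\geq2$, the scheme $X_j=V(t_{j+1},\dots,t_n)$ is normal and Cohen--Macaulay of dimension $j$. Let $U\subset\Spec R$ be the open set where all members of $A$ are Cartier, and put $U_j=U\cap X_j$. Then $U_2$ and $U_3$ are the punctured spectra. By Krull's theorem, $X_j\setminus U_j$ has codimension at least three for $j\geq3$.

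Restriction gives a homomorphism $A\subset\Pic(U)\to\Pic(U_2)=\Cl(R_2)$. Let $A^0$ be the preimage of $\Pic^0(\tS)$. By \eqref{eq:class}, its index in $A$ is at most $\det(R_2)$. By Lemma~\ref{lem:restriction} and Proposition~\ref{prop:count}, its image has at most $2^{9\delta}$ elements. It remains to show that any $\sL\in A$ which is trivial on $U_2$ is trivial on $U$.

Suppose that $\sL|_{U_j}$ is trivial, where $2\leq j<n$. We claim that $H^0(U_{j+1},\sL)\to H^0(U_j,\sL)$ is surjective. For $j=2$ this is Lemma~\ref{lem:restriction} with $M=\sO$. For $j\geq3$ we use Grothendieck's argument. We have $H^1(U_j,\sL)=H^1(U_j,\sO)=0$ by depth, so $t_{j+1}$ acts surjectively on $H^1(U_{j+1},\sL)$. This module is finitely generated by \cite[VIII, 2.3]{SGA2}, because $X_{j+1}$ is Cohen--Macaulay and the complement of $U_{j+1}$ has codimension at least three. By Nakayama's lemma it vanishes, which proves the claim.

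Lift a nowhere vanishing section from $U_j$ to $U_{j+1}$. If the lift had a zero, the closure of its divisor would meet $X_j$ in codimension one, and so would meet $U_j$. Hence $\sL|_{U_{j+1}}$ is trivial, and we conclude by induction.
\end{proof}

\section{Degree and multiplicity estimates}\label{sec:estimates}

We keep the notation of \S\ref{sec:linear}. Our aim is to bound the invariants in Proposition~\ref{prop:torsion} by $n$, $d$ and $m$. Write $\delta_t$ for the delta invariant of $C_t$ at $x$.

\begin{lem}[Delta invariant]\label{lem:delta}
If $X$ has rational singularities, then $\delta_t\leq n^2m$ for a Zariski dense set of tuples $t$.
\end{lem}

\begin{proof}
Take $t$ general. Let $R$ and $P$ be the henselizations of $\sO_{X,x}$ and of $k[t_1,\dots,t_n]$ at the origin. Then $R$ is a normal domain, free of rank $m$ and generically \'etale over $P$. Let $\Delta\in P$ be its discriminant. We bound the order of $\Delta$ at the origin.

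The valuation ring of this order function is $V=P[t_2/t_1,\dots,t_n/t_1]_{(t_1)}$. Put $B=R\otimes_PV$, and let $\overline B$ be its normalization. The local rings of $\overline B$ at its maximal ideals are the Rees valuation rings of $\fq$, hence of the maximal ideal of $R$. In particular, $\overline B\subset\Frac(R)$ does not depend on $t$. The normalization of $R[\fq/t_1]$ is $\bigcup_jt_1^{-j}\overline{\fq^j}$. Theorem~\ref{thm:BS}, which passes to the henselization, therefore gives
\begin{equation}\label{eq:conductor}
t_1^{n-1}\overline B\subset B,\qquad\text{and so}\qquad\ell_V(\overline B/B)\leq(n-1)m.
\end{equation}

Since $\overline B$ is regular and $k$ is perfect, $\Omega_{\overline B/k}$ is free of rank $n$. Let $\Omega'$ be the submodule generated by $dR$. It is independent of $t$, and is generated by the differentials of the affine linear functions. As $\overline B$ is a semilocal Dedekind domain, $dt_1,\dots,dt_n$ is a basis of $\Omega'$ for general $t$.

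We have $d(t_i/t_1)\in t_1^{-1}\Omega'$, so $dB\subset t_1^{-1}\Omega'$. For $f\in\overline B$, \eqref{eq:conductor} now gives
\[
t_1^{n-1}df=d(t_1^{n-1}f)-(n-1)t_1^{n-2}f\,dt_1\in t_1^{-1}\Omega'.
\]
Thus $\Omega_{\overline B/k}\subset t_1^{-n}\Omega'$. The module $\Omega^n_{V/k}$ is generated by $t_1^{1-n}dt_1\wedge\dots\wedge dt_n$, so the Jacobian ideal of $V\to\overline B$ contains $t_1^{n^2-n+1}$. This map is a finite flat local complete intersection, so its Jacobian ideal is its different \cite[Tag~0BWG]{Stacks}. Taking norms, the discriminant of $\overline B$ over $V$ has valuation at most $(n^2-n+1)m$. Together with \eqref{eq:conductor}, this yields
\[
\ord\Delta\leq(n^2-n+1)m+2(n-1)m\leq2n^2m.
\]

Replace $t$ by a general $\mathrm{GL}_n(k)$-translate. Then the restriction of $\Delta$ to the $t_1$-axis has order $\ord\Delta$. This restriction is the discriminant of $\widehat{\sO}_{C_t,x}$ over $k[[t_1]]$, so its order is at least $2\delta_t$.
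\end{proof}

\begin{lem}[Sectional genus]\label{lem:genus}
We have $g\leq\binom{d-1}{2}$. If $X$ has rational singularities, then $g\leq2nd^2/m$.
\end{lem}

\begin{proof}
For general $t$, let $\Gamma$ be the geometric generic fiber of $X\to\bbP^n$. It consists of $d$ distinct points in the chart $T_0\neq0$, permuted transitively by the Galois group. Let $h$ be its Hilbert function. Since $\Gamma$ is a hyperplane section of a linear curve section $C'$, we have $h^0(\sO_{C'}(j))\geq h^0(\sO_{C'}(j-1))+h(j)$. This gives Castelnuovo's inequality
\[
g\leq\sum_{j\geq1}(d-h(j)).
\]
The first assertion follows from $h(j)\geq\min\{d,j+1\}$.

Assume that $X$ has rational singularities. By Theorem~\ref{thm:BS}, $\fm_x^n\subset\fq$. So, with $R$ and $P$ as above, $R$ has a $P$-basis consisting of $m$ polynomials of degree at most $n-1$. These are linearly independent over $k(t_1,\dots,t_n)$, and hence $h(n-1)\geq m$.

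For $y\in\Gamma$, let $v_y$ be evaluation at $y$ on polynomials of degree at most $n-1$. Call a subset of $\Gamma$ independent if the corresponding $v_y$ are linearly independent. Average over the Galois translates of an independent set of size $m$. This shows that every $\Gamma'\subset\Gamma$ contains an independent set of size at least $m|\Gamma'|/d$.

By the matroid partition theorem \cite{Edm65}, a finite family of vectors is a union of $e$ independent sets if every subfamily $\Gamma'$ has rank at least $|\Gamma'|/e$. So $\Gamma$ is a union of $e=\lceil d/m\rceil$ independent sets $\Gamma_i$.

Fix $y\in\Gamma$. After removing at most one point from $\Gamma_i\setminus\{y\}$, the span of the remaining vectors does not contain $v_y$. The removed point is separated from $y$ by a linear function. Hence some polynomial of degree at most $n$ vanishes on $\Gamma_i\setminus\{y\}$ but not at $y$. Taking the product over $i$ shows that $h(ne)=d$. Thus $g\leq ned\leq2nd^2/m$.
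\end{proof}

\begin{lem}[Number of exceptional curves]\label{lem:rho}
The minimal resolution $Y$ of a normal projective surface of degree $d$ and sectional genus $g$ has at most $24g^2/d+12g+3d$ exceptional curves.
\end{lem}

\begin{proof}
It suffices to bound the $l$-adic Betti number $b_2(Y)$. Let $H\subset Y$ be the preimage of a general hyperplane section. It is a smooth curve of genus $g$, with $H^2=d$ and $K_Y\cdot H=2g-2-d$. Restricting the bundles $K_Y-jH$ to $H$ gives
\[
p_g(Y)\leq\sum_{j\geq1}h^0\bigl(H,\omega_H(-jH)\bigr)\leq2g^2/d.
\]
By the cone theorem, each $K_Y$-negative extremal ray contains a curve of $K_Y$-degree at least $-3$. This curve is not exceptional, so its $H$-degree is positive. Hence $K_Y+3H$ is nef, and $(K_Y+3H)^2\geq0$ gives $-K_Y^2\leq12g-12+3d$. Finally, Noether's formula and $b_1\leq2h^1(\sO_Y)$ give
\[
b_2=12\chi(\sO_Y)-K_Y^2-2+2b_1\leq10+12p_g(Y)-K_Y^2.\qedhere
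\]
\end{proof}

To treat Theorems~\ref{thm:local} and~\ref{thm:CM} together, assume that $d\geq2$ and consider two cases:
\begin{enumerate}
\item[(R)] $X$ has rational singularities, and $B_x\coloneqq(2d/m)^{61n^2m}$;
\item[(CM)] $X$ is as in Theorem~\ref{thm:CM}, and $B_x\coloneqq(2d)^{19d^2}$.
\end{enumerate}

\begin{prop}[Good surface sections]\label{prop:good}
In either case, there is a Zariski dense set of tuples $t$ which satisfy the conclusion of Lemma~\ref{lem:bertini} and
\[
\max\{2^{9\delta_t},36m\}\cdot\det(\widehat{\sO}_{S_t,x})\leq B_x.
\]
\end{prop}

\begin{proof}
In case (R), Lemmas~\ref{lem:delta}, \ref{lem:genus} and~\ref{lem:rho} allow us to apply Lemma~\ref{lem:det} with
\[
\delta=n^2m,\qquad\rho=109n^2d^3/m^2.
\]
Then $1+\rho/(12\delta)\leq16(d/m)^3\leq(2d/m)^4$, so the determinant is at most $(2d/m)^{52\delta}$. The first factor is at most $2^{9\delta}\leq(2d/m)^{9\delta}$.

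In case (CM), the reduced curve $C_t$ has at most $d$ components, so $\delta_t\leq g+d-1\leq d^2$. We may take $\delta=d^2$ and $\rho=15d^3$. Then $1+\rho/(12\delta)\leq2d$, and the product is at most $(2^9\cdot9)^\delta(2d)^{12\delta}\leq(2d)^{19\delta}$.
\end{proof}

\section{The effective local theorem}\label{sec:local}

We now combine the two preceding sections. Varieties of degree one are smooth, so case (R) of the next statement proves Theorem~\ref{thm:local}.

\begin{thm}[Local bound]\label{thm:local_both}
Both conclusions of Theorem~\ref{thm:local} hold in case \textup{(R)} and in case \textup{(CM)}, with the corresponding value of $B_x$.
\end{thm}

At a point of codimension two, the residue field may be imperfect, and the exceptional curves need not be geometrically reduced. The following lemma controls this. It is not needed in characteristic zero.

\begin{lem}[Self-intersections]\label{lem:selfint}
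Let $F_i$ be the exceptional curves on the minimal resolution of a two-dimensional rational singularity of multiplicity $m$, with arbitrary residue field $\kappa$. Then $-F_i^2\leq36m$, where degrees are taken over $\kappa$.
\end{lem}

\begin{proof}
We use the following facts from \cite{Lip69}. Put $d_i=\dim_\kappa H^0(\sO_{F_i})$. Then $d_i$ divides the degree of every line bundle on $F_i$, and
\[
K\cdot F_i+F_i^2=-2d_i,\qquad K\cdot F_i\geq0.
\]
The fundamental cycle $Z$ satisfies $Z^2=-m$ and $K\cdot Z=m-2$. So if $K\cdot F_i>0$, then $-F_i^2\leq3K\cdot F_i\leq3m$.

Consider a maximal connected configuration of curves with $K\cdot F_i=0$. Since $F_i^2=-2d_i$, these curves form a basis of an irreducible finite root system. So each $d_i$ is $1$, $2$ or $3$ times the smallest one, and it suffices to find one with $d_i\leq6m$.

If the configuration is the whole exceptional locus, the smallest $d_i$ divides $Z^2=-m$. Otherwise some $F_i$ in it meets a curve $F_j$ with $K\cdot F_j>0$. Then $d_i^2\leq(F_i\cdot F_j)^2\leq F_i^2F_j^2\leq6md_i$.
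\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local_both}]
We will use that a two-dimensional rational singularity has finite class group, and that a numerically trivial line bundle on a resolution of it is trivial \cite[Theorem~12.1 and Proposition~17.1]{Lip69}.

(1) If $n=2$, then $\Pic^0(\tS)=0$, and the assertion follows from \eqref{eq:class} and Proposition~\ref{prop:good}.

Let $n\geq3$. It suffices to bound every finite subgroup $A$ of the group in question. The locus in $\Spec\widehat{\sO}_{X,x}$ where some member of $A$ is not Cartier has dimension at most $n-3$. For general $t$, it meets $V(t_4,\dots,t_n)$ at most in the closed point. Choose such a tuple among those of Proposition~\ref{prop:good}. Proposition~\ref{prop:torsion} then gives $|A|\leq B_x$.

(2) Denote the given point of codimension two by $\eta$, and its closure by $\Sigma$. We may assume that $\eta$ is singular. Let $D$ be a Weil divisor on $X$. We must show that its index at $\eta$ is at most $B_\eta$.

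Spread out the minimal resolution of $\sO_{X,\eta}$ to a morphism $Y\to X'$ over a neighborhood $X'$ of $\eta$. After shrinking $X'$, we may assume the following.
\begin{itemize}
\item The varieties $Y$ and $\Sigma\cap X'$ are smooth, and $Y\to X'$ is an isomorphism away from $\Sigma$.
\item The preimage of $\Sigma$ is a union of prime divisors $F_i$, flat over $\Sigma\cap X'$.
\item We have $rD=\divisor(\phi)$ on $X'$, for some $r\geq1$ and $\phi\in k(X)^\times$.
\end{itemize}
Write $\divisor_Y(\phi)=rD_Y+\sum c_iF_i$, where $D_Y$ is the strict transform of $D$.

Let $\mu_i$ be the multiplicity of the components of the geometric generic fiber of $F_i\to\Sigma$. It equals $1$ in characteristic zero and is a power of $p$ in characteristic $p$ \cite[4.7]{EGA4}. It divides the self-intersection number of $F_{i,\eta}$. By Lemma~\ref{lem:selfint}, $\mu\coloneqq\lcm_i\mu_i=\max_i\mu_i$ is at most $36m$.

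Let $x\in\Sigma\cap X'$ be a general closed point. Then $X$ has multiplicity $m$ at $x$, so $B_x=B_\eta$. Choose a generic point $\xi_i$ of the fiber $F_{i,x}$. It lies neither on the support of $D_Y$ nor on another $F_j$, and $F_{i,x}$ has length $\mu_i$ at $\xi_i$ \cite[9.8]{EGA4}.

Choose $S=S_t$ as in Proposition~\ref{prop:good}, transversal to $\Sigma$ at $x$, and put $e=\det(\widehat{\sO}_{S,x})$. Replace $S$ by a small neighborhood of $x$. The scheme $S_Y=Y\times_XS$ is locally cut out in $Y$ by $n-2$ equations, and it is isomorphic to $S\setminus\{x\}$ away from the curve $Y_x$. So it is an integral surface, birational to $S$. By transversality, $F_i\cap S_Y=F_{i,x}$ as schemes. Hence $\phi$ restricts to a nonzero rational function $\psi$ on $S$, and the order function of the one-dimensional local domain $\sO_{S_Y,\xi_i}$ satisfies
\[
\ord_{\xi_i}(\psi)=\mu_ic_i.
\]

Since $D$ is Cartier along $S\setminus\{x\}$, the divisor $\frac1r\divisor_S(\psi)$ is integral. By \eqref{eq:class}, $e$ times its class lies in $\Pic^0(\tS)$. A numerically trivial extension of a divisor to $\tS$ is unique, so $\frac er\divisor_{\tS}(\psi)$ is integral, and hence Cartier. Therefore $r$ divides $e\,\nu(\psi)$ for every divisorial valuation $\nu$ of $S$ centered at $x$. The function $\ord_{\xi_i}$ is an integral combination of such valuations, so $r$ divides $e\mu_ic_i$.

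It follows that the pullback of $e\mu D$ to $Y$ is an integral divisor. It is numerically trivial over $\eta$, so $e\mu D$ is Cartier at $\eta$. Finally, $e\mu\leq36m\cdot e\leq B_\eta$.
\end{proof}

\section{Globalization, examples, and proof of the main theorem}\label{sec:global}

In this section we pass from local to global indices, and then construct the surfaces that give the lower bounds.

\begin{lem}[Prime power factors]\label{lem:global}
In case \textup{(R)} or \textup{(CM)}, suppose that $B_x\leq B$ for all $x\in X$. Then $\tci(X)$ divides $\Lambda(B^2)$.
\end{lem}

\begin{proof}
Let $D$ be a $\bbQ$-Cartier Weil divisor of index $r$, and let $r_2$ be the least common multiple of its indices at the points of codimension two. Fix a prime $q$. The $q$-part of $r_2$ divides the index at one such point, so it is at most $B$ by Theorem~\ref{thm:local_both}.

The divisor $r_2D$ is Cartier in codimension two and has index $r/r_2$. The $q$-part of $r/r_2$ divides the index of $r_2D$ at some closed point $x$. Since $\Cl(\sO_{X,x})\to\Cl(\widehat{\sO}_{X,x})$ is injective, this index is at most $B$ by the same theorem. So every prime power dividing $r$ is at most $B^2$.
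\end{proof}

\subsection{Surfaces with large Cartier index}

We assign a rational \emph{value} to finite rooted trees and forests by recursion. A single vertex has value $1$. The value of a forest is the sum of the values of its trees. Joining the roots of a nonempty forest of value $\gamma$ to a new root gives a tree of value $\gamma/(1+\gamma)$.

\begin{lem}[The surface of a forest]\label{lem:forest}
Let $\Phi$ be a nonempty forest of value $\gamma$, with $a$ leaves, each of whose trees has at most $s$ vertices. Then there is a projective surface $X_\Phi$ with rational singularities, of degree at most $(s^2+1)(2a+s^2+1)$, which carries a $\bbQ$-Cartier Weil divisor $D$ with $D^2=1/(1+\gamma)$.
\end{lem}

\begin{proof}
Join the roots of $\Phi$ to a new root $o$. Blow up a point of $\bbP^2$, corresponding to $o$, with ideal sheaf $\fm$. Then, for each child of a vertex $v$, blow up a general point of the exceptional curve of $v$. Let $Y$ be the resulting surface. Let $E_v$ and $e_v$ be the strict and total transforms on $Y$ of the exceptional curve of $v$. Then $e_v$ is the sum of $E_v$ and the curves of all descendants of $v$.

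For a leaf $j$, let $P_j$ be the sum of the $e_v$ along the path from $o$ to $j$. We have $-P_j\cdot E_v=1$ if $v=j$, and $P_j\cdot E_v=0$ otherwise. The points of this path lie on a smooth branch. They define a curvilinear subscheme of $\bbP^2$, whose ideal $\fa_j$ is integrally closed and satisfies $\fa_j\sO_Y=\sO_Y(-P_j)$.

Put $\fa=\prod_j\fa_j$, and let $X_\Phi$ be the blow-up of $\fa$. By Zariski's theorem, products of integrally closed ideals on a smooth surface are integrally closed \cite[Theorem~7.1]{Lip69}. So $X_\Phi$ is normal. It has rational singularities by \cite[Proposition~1.2]{Lip69}, and is therefore $\bbQ$-factorial. The morphism $Y\to X_\Phi$ contracts exactly the curves $E_v$ for which $v$ is not a leaf.

We have $\ord_{E_v}\fm=1$, while $\ord_{E_v}\fa_j$ counts the common vertices of the paths from $o$ to $v$ and to $j$. So $\ord_{E_v}\fa\leq a+s^2$ for all $v$, and
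\[
\fm^{a+s^2}\subset\fa\subset\fm^a.
\]
Hence $\fa(a+s^2)$ is globally generated, and the sections of $\fa(a+s^2+1)$ embed $X_\Phi$ with degree at most $(a+s^2+1)^2-a^2$.

Let $L$ be the pullback to $Y$ of the class of a line. Let $D\subset X_\Phi$ be the strict transform of a general line through the first center. Its pullback to $Y$ is the orthogonal projection of $L-e_o$ to the orthogonal complement of the contracted curves, which is spanned by $L$ and the $P_j$. Thus
\[
D^2=1-\one^TQ^{-1}\one,\qquad Q\coloneqq(-P_i\cdot P_j),
\]
where $\one$ is the vector of ones. The entries of $Q$ count common vertices of two paths. So $Q=\one\one^T+Q'$, where $Q'$ is the direct sum of the analogous matrices of the trees of $\Phi$. If $y=\one^TQ'^{-1}\one$, then $\one^TQ^{-1}\one=y/(1+y)$. By induction on the size, $\one^TQ^{-1}\one$ is the value of the tree, namely $\gamma/(1+\gamma)$.
\end{proof}

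\begin{prop}[Large local class groups]\label{prop:large_group}
Let $m\geq2$ and $d\geq128m$. There is a projective surface $X$ of degree at most $d$ with rational singularities, and a point $x\in X$ of multiplicity $m$, such that $|\Cl(\sO_{X,x})|\geq(d/m)^{(m-1)/10}$.
\end{prop}

\begin{proof}
Let $\Phi$ consist of $a=m-1$ paths, each rooted at one end and having $s=\lfloor(d/8m)^{1/4}\rfloor\geq2$ vertices. The surface $X=X_\Phi$ has degree at most $8as^4\leq d$.

The contracted curves are one $(-m)$-curve and $a$ chains attached to it, each made of $s-1$ curves of self-intersection $-2$. Their sum is the fundamental cycle and has square $-m$, so their image $x$ has multiplicity $m$.

These curves are part of a basis of the unimodular lattice $\Pic(Y)$. So $\Cl(\sO_{X,x})$ surjects onto the cokernel of their intersection matrix, which has order $s^{a-1}(s+a)\geq s^{m-1}$. Finally, $d/m<8(s+1)^4\leq s^{10}$.
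\end{proof}

For a positive rational number $\gamma=[a_0;a_1,\dots,a_j]$, put $\sigma(\gamma)=\sum_ia_i$.

\begin{thm}[Bourgain \cite{Bou12}]\label{thm:bourgain}
There is an absolute constant $C$ such that every reduced fraction $b/q\in(0,1)$ is a finite sum $\sum_\alpha\pm\gamma_\alpha$, where the $\gamma_\alpha$ are positive rational numbers with $\sum_\alpha\sigma(\gamma_\alpha)\leq C\log q$.
\end{thm}

\begin{prop}[Every index occurs]\label{prop:every}
For every integer $r\geq16$ there is a projective surface with rational singularities, of degree $O(\log r\,(\log\log r)^2)$, which carries a Weil divisor of Cartier index $r$. The implied constant is absolute.
\end{prop}

\begin{proof}
Adding an isolated vertex to a forest adds $1$ to its value $\gamma$, and adding a new common root adds $1$ to $1/\gamma$. By the Euclidean algorithm, every positive rational $\gamma$ is the value of a forest with $\sigma(\gamma)$ vertices. Also $\sigma(1-\gamma)=\sigma(\gamma)$ for $0<\gamma<1$. Hence, by Theorem~\ref{thm:bourgain}, every class in $\frac1q\bbZ/\bbZ$ is represented by the value of a forest with at most $C\log q$ vertices.

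By Chebyshev's estimates, there is $y=O(\log r)$ such that the product of the primes up to $y$ is at least $r^2$. Let $P$ be the product of those which do not divide $r$. Then
\[
P\geq r,\qquad\gcd(P,r)=1,\qquad w\coloneqq\lceil C\log P\rceil=O(\log r).
\]
Choose a multiple $u$ of $r$ with $w+1<u/P\leq w+2$.

Since $\frac1P\bbZ/\bbZ=\bigoplus_{q\mid P}\frac1q\bbZ/\bbZ$, with $q$ prime, the class of $u/P$ is represented by a forest with at most $w$ vertices whose trees have at most $C\log y$ vertices each. Its value is at most $w$. After adding at most $w+1$ isolated vertices, we obtain a forest $\Phi$ whose value $\gamma$ satisfies $1+\gamma=u/P$.

Apply Lemma~\ref{lem:forest}, with $a\leq2w+1$ and $s=O(\log\log r)$. The degree of $X_\Phi$ is as claimed, and $D^2=P/u$. If $jD$ is Cartier, then $jD^2$ is an integer, so $r$ divides $j$. Thus a multiple of $D$ has index exactly $r$.
\end{proof}

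\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), we may assume that $d\geq2$. For all $m>0$ we have $(2d/m)^m\leq\exp(2d/\mathrm{e})$, where $\mathrm e$ is Euler's number, and $\exp(122/\mathrm{e})<2^{65}$. So $B_x\leq2^{65n^2d}$ in case (R), and Lemma~\ref{lem:global} applies.

For (2), let $X$ be a surface as in Proposition~\ref{prop:every}. The product $X\times\bbP^{n-2}$ has rational singularities, and the pullback of a divisor of index $r$ again has index $r$. Its Segre embedding has degree $\binom n2\deg X$. If $c$ is a small enough absolute constant and $16\leq r\leq\exp(cd/(n\log d)^2)$, this degree is at most $d$. So all these $r$ divide $I_n(d)$. For $d$ large, each $r<16$ has a multiple in this range, which proves (2).

The last assertion follows from $\log\Lambda(y)\sim y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family} and Theorem~\ref{thm:CM}]
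Normal varieties of dimension at most one, or of degree one, are smooth and may be ignored. A normal geometric fiber is the disjoint union of its irreducible components, and Theorem~\ref{thm:main}(1) applies to each of them. This proves the corollary. Theorem~\ref{thm:CM} is case (CM) of Lemma~\ref{lem:global}.
\end{proof}

\end{document}
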